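\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[all]{xy}
\usepackage{hyperref}

\newcommand{\tr}[1]{\xrightarrow{#1}}
\newcommand{\tl}[1]{\xleftarrow{#1}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\op}[1]{{#1}^{\mathit{op}}}
\newcommand{\Span}[1]{\mathsf{Span}(#1)}
\newcommand{\Cospan}[1]{\mathsf{Cospan}(#1)}
\newcommand{\Corel}[1]{\mathsf{Corel}(#1)}
\newcommand{\Rel}[1]{\mathsf{Rel}(#1)}
\newcommand{\Zig}{\A +_{|\A|} \op{\A}}
\newcommand{\id}{\mathit{id}}
\newcommand{\poi}{\mathbin{;}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}{Definition}
\newtheorem{ass}{Assumption}
\newtheorem{rmk}[thm]{Remark}

\begin{document}

\title{(Co)Relations as Pushouts, without Factorisations}
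\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
String diagrams for circuits and dynamical systems are often interpreted as
relations or corelations. Fong and Zanasi proved that these semantic categories
are pushouts of categories of spans and cospans, which allows one to axiomatise
them piece by piece. In this paper we give a simpler proof of their theorem. It
rests on one lemma, with a single calculation in each direction: a functor on
cospans descends to corelations exactly when it induces a functor on spans. The
argument needs neither a factorisation system nor a normal form for
corelations, so the theorem extends to pushout-stable classes of monos that
belong to no factorisation system.
\end{abstract}

\maketitle

\section{Introduction}

A signal flow graph or an electrical circuit imposes a constraint on the values
at its ports. Compositional accounts of such networks therefore take their
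semantics in categories of relations, or of their duals, corelations
\cite{BE15,Fon16}. To reason about networks equationally one needs a
presentation of the semantic category, and a convenient way to find one is to
assemble that category from pieces whose presentations are known.

The standard example is linear algebra. Bonchi, Soboci\'nski and Zanasi
\cite{BSZ17} obtained linear relations by gluing spans of matrices to cospans
of matrices, each of these being presented by a distributive law in the sense
of Lack \cite{Lac04}. Zanasi \cite{Zan16} then treated equivalence relations in
a similar way. Fong and Zanasi \cite{FZ17,FZ18} found the general statement.
Given a category $\C$ with a suitable factorisation system $(\E,\M)$ and a
suitable subcategory $\A$, there is a pushout
\[
\xymatrix@R=18pt{
\Zig \ar[r] \ar[d] & \Span{\A} \ar[d] \\
\Cospan{\C} \ar[r] & \Corel{\C}.
}
\]

Their proof, the only one we know of, proceeds in stages. The factorisation
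system is used to establish a normal form for corelations. The right-hand
functor is constructed by an analysis of four cases, and the square is shown to
commute. The universal property then follows from two further lemmas, of which
one compares the legs of a cocone on pullbacks and on pushouts, and the other
appeals to the normal form.

We replace all these stages by a single equivalence:
\begin{quote}
a functor $\Cospan{\C}\to\X$ factors through $\Corel{\C}$ if and only if it is
one leg of a cocone, and the other leg is then unique.
\end{quote}
This approach
\begin{itemize}
\item delivers the right-hand functor, the commutativity of the square and the
universal property at once;
\item eliminates the normal form, and with it every use of $\E$, of
factorisations and of coproducts;
\item proves the theorem under weaker hypotheses.
\end{itemize}

The two calculations behind the equivalence have precedents. Fong and Zanasi
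already single out the equation $\tr{m}\tl{m}=\id$, for $m\in\M$, and derive it
from the kernel pair of a mono; they also use the comparison between a cospan
and the pushout of its pullback just as we do. Hosseini, Shir Ali Nasab and
Tholen \cite[\S\S2--3]{HST19} characterise quotients of span categories by a
Beck--Chevalley condition, which is a standard device, and their computations
are close to ours. What we add is the observation that the two calculations
prove converse implications, and that the theorem requires nothing else.

\subsection*{Synopsis}
Section~\ref{sec:corel} recalls (co)spans and (co)relations.
Section~\ref{sec:main} states the theorem, compares it with the original, and
gives its dual, monoidal and prop versions. Section~\ref{sec:ex} contains
examples and Section~\ref{sec:concl} concludes. The complete proof of the
theorem is Appendix~\ref{app:main}, which depends on no outside result.
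Appendix~\ref{app:mon} deals with monoidal structure.

\subsection*{Conventions}
Composition of arrows and of functors is written in diagrammatic order, so
$f\poi g$ is $f$ followed by $g$. We abbreviate identity-on-objects to ioo.
The category $\C$ always has pushouts and pullbacks, and all pushouts and
pullbacks of its arrows are computed in $\C$. Size plays no role: for large
$\C$, read $\mathbf{Cat}$ in a larger universe.

\section{(Co)relations}\label{sec:corel}

This section fixes definitions and notation.

\begin{defn}
The categories $\Cospan{\C}$ and $\Span{\C}$ have the objects of $\C$. Their
arrows are isomorphism classes of cospans, composed by pushout, and of spans,
composed by pullback, respectively.
\end{defn}

Each arrow $f$ of $\C$ gives two cospans and two spans:
\[
f_* = (\tr{f}\tl{\id}), \qquad f^* = (\tr{\id}\tl{f}), \qquad
f_\circ = (\tl{\id}\tr{f}), \qquad f^\circ = (\tl{f}\tr{\id}).
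\]
Lower indices define ioo functors on $\C$, and upper indices ioo functors on
$\op{\C}$. For a cospan $\tr{f}\tl{g}$ and a span $\tl{p}\tr{q}$, the definition
of composition reads as follows.
\begin{equation}\label{eq:calc}
\begin{aligned}
f_*\poi g^* &\text{ is the cospan itself,} &\qquad
f_\circ\poi g^\circ &\text{ is its pullback;}\\
p^\circ\poi q_\circ &\text{ is the span itself,} &
p^*\poi q_* &\text{ is its pushout.}
\end{aligned}
\end{equation}

Given a cospan $X\tr{f}N\tl{g}Y$ and an arrow $m\colon N\to N'$, we say that $m$
\textbf{carries} this cospan to
\[
(\tr{f\poi m}\tl{g\poi m}) \;=\; f_*\poi m_*\poi m^*\poi g^*.
\]
For instance, if $\tl{u}\tr{v}$ is the pullback of $\tr{f}\tl{g}$, then a unique
arrow carries the pushout $u^*\poi v_*$ to $f_*\poi g^*$. We call it the
\textbf{comparison map} of the cospan $\tr{f}\tl{g}$.

\begin{defn}\label{def:corel}
Let $\M$ be a class of arrows that contains the isomorphisms and is stable under
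pushout. Consider the least equivalence relation on cospans that identifies two
of them whenever an arrow of $\M$ carries one to the other. Its classes are
called \textbf{corelations}. They form a category $\Corel{\C}$, with an ioo
quotient functor $\Gamma\colon\Cospan{\C}\to\Corel{\C}$. Dually, a
pullback-stable class containing the isomorphisms gives a quotient $\Rel{\C}$ of
$\Span{\C}$, whose arrows are \textbf{relations}.
\end{defn}

That composition descends to the quotient is well known
\cite[\S2]{HSTY21}, and we recall why. Suppose $m\colon N\to N'$ in $\M$ carries
$a\colon X\to Y$ to $a'$, and let $b\colon Y\to Z$ be a cospan with apex $L$. The
induced arrow $N+_Y L\to N'+_Y L$ carries $a\poi b$ to $a'\poi b$. By pushout
pasting it is a pushout of $m$, so it is in $\M$. Composition on the other side
is symmetric.

By the definition of the quotient, a functor $\Phi\colon\Cospan{\C}\to\X$
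factors through $\Gamma$ if and only if
\begin{equation}\label{eq:inv}
\Phi(f_*\poi m_*\poi m^*\poi g^*)=\Phi(f_*\poi g^*)
\end{equation}
for all $X\tr{f}N\tl{g}Y$ and all $m\colon N\to N'$ in $\M$. The factorisation
is then unique.

\section{Main theorem: (co)relations as a pushout}\label{sec:main}

\subsection{The main theorem}
We work with the following data.

\begin{ass}\label{ass:main}
The category $\C$ has pushouts and pullbacks, and comes with
\begin{itemize}
\item a class $\M$ of monos, containing the isomorphisms and stable under
pushout;
\item a subcategory $\A\supseteq\M$ such that, for every cospan in $\A$, its
pullback is a span in $\A$ and its comparison map is in $\M$.
\end{itemize}
\end{ass}

The spans with both legs in $\A$ then form a subcategory $\Span{\A}$ of
$\Span{\C}$. Let $\Zig$ be the category of zigzags in $\A$, that is, the pushout
of $\A$ and $\op{\A}$ over their common discrete category of objects. It maps to
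$\Cospan{\C}$ by $(-)_*$ and $(-)^*$, and to $\Span{\A}$ by $(-)_\circ$ and
$(-)^\circ$.

\begin{thm}\label{thm:main}
Under Assumption~\ref{ass:main}, sending a span in $\A$ to the corelation
represented by its pushout defines an ioo functor $\Pi$, and
\begin{equation}\tag{$\star$}\label{eq:square}
\vcenter{\xymatrix@C=40pt{
\Zig \ar[r] \ar[d] & \Span{\A} \ar[d]^{\Pi} \\
\Cospan{\C} \ar[r]_-{\Gamma} & \Corel{\C}
}}
\end{equation}
is a pushout in $\mathbf{Cat}$.
\end{thm}

The proof is in Appendix~\ref{app:main}. Its idea is that the leg $\Phi$ of a
cocone on $\Cospan{\C}$ dictates a formula for the leg on $\Span{\A}$, and this
formula defines a functor precisely when $\Phi$ satisfies \eqref{eq:inv}. Thus
cocones and functors out of $\Corel{\C}$ are described by the same data.

\begin{rmk}
Theorem~\ref{thm:main} contains the main theorem of \cite[\S3.1]{FZ18}. The
hypotheses there are that $\C$ has pushouts and pullbacks; that $(\E,\M)$ is a
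factorisation system with $\M$ a pushout-stable class of monos; and that
$\A\supseteq\M$ is a pullback-stable subcategory whose cospans have comparison
maps in $\M$. These imply Assumption~\ref{ass:main}, and corelations are defined
there by the equivalence relation of Definition~\ref{def:corel}. The functor
$\Pi$ is described there as taking the jointly-in-$\E$ part of the pushout. An
arrow of $\M$ carries that part to the whole pushout, so the two functors
coincide.
\end{rmk}

\begin{rmk}
The normal form in \cite[\S2]{FZ18} is proved for categories with binary
coproducts, which the hypotheses of the theorem do not provide. One can get
around this by shortening chains of arrows of $\M$ with pullbacks. In our proof
the issue does not arise, since \eqref{eq:inv} concerns one arrow of $\M$ at a
time.
\end{rmk}

\begin{cor}[Dual case]
Let $\E$ be a pullback-stable class of epis containing the isomorphisms. Let
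$\A\supseteq\E$ be a subcategory such that, for every span in $\A$, its pushout
is a cospan in $\A$ and the canonical map to the pullback of that pushout is in
$\E$. Then $\Rel{\C}$ is the pushout of
$\Span{\C}\leftarrow\Zig\to\Cospan{\A}$.
\end{cor}
\begin{proof}
This is Theorem~\ref{thm:main} for $\op{\C}$, $\op{\E}$ and $\op{\A}$.
\end{proof}

\subsection{The monoidal case}
The theorem is compatible with monoidal structure under the same conditions as
in \cite{FZ18}.

\begin{prop}\label{prop:mon}
In addition to Assumption~\ref{ass:main}, let $(\C,\oplus)$ be symmetric
monoidal, with $\A$ and $\M$ closed under $\oplus$. Suppose that $\oplus$ sends
pairs of pushout squares to pushout squares, and pairs of pullback squares of
cospans in $\A$ to pullback squares. Then $\Cospan{\C}$, $\Span{\A}$ and
$\Corel{\C}$ are symmetric monoidal, and $\Gamma$ and $\Pi$ are strict symmetric
monoidal functors.

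Moreover, if the legs of a cocone are lax (strong, strict) symmetric monoidal
functors with the same structure maps, then the mediating functor has a unique
such structure for which both triangles commute as monoidal functors.
\end{prop}

The verification is in Appendix~\ref{app:mon}.

\subsection{The case of props}
A prop is a strict symmetric monoidal category whose monoid of objects is
$(\mathbb{N},+)$. Props and ioo strict symmetric monoidal functors form the
category $\mathbf{Prop}$.

\begin{cor}\label{cor:prop}
If $\C$ in Proposition~\ref{prop:mon} is a prop, then \eqref{eq:square} is a
pushout in $\mathbf{Prop}$, once its top left corner is replaced by the
coproduct of props $\A+\op{\A}$.
\end{cor}
\begin{proof}
By the universal property of this coproduct, a cocone in $\mathbf{Prop}$ is a
pair of prop morphisms that agree on $\A$ and on $\op{\A}$. Hence it is also a
cocone in $\mathbf{Cat}$. Its mediating functor is ioo, and is strict symmetric
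monoidal by Proposition~\ref{prop:mon}.
\end{proof}

\section{Examples}\label{sec:ex}

The first two examples are known. The third uses the extra generality of
Assumption~\ref{ass:main}.

\subsection{Equivalence Relations}
Let $\C$ be the prop of functions between finite sets, and let $\A=\M$ consist
of the injections. Subsets $X,Y\subseteq N$ have pullback $X\cap Y$ and
comparison map $X\cup Y\hookrightarrow N$. Corelations are equivalence relations
on $X+Y$, and Corollary~\ref{cor:prop} gives the pushout of \cite{Zan16}.

\subsection{Linear Subspaces}
Let $\A=\C$ be the prop of matrices over a field, and let $\M$ consist of the
injective maps. The comparison map of $X\tr{f}N\tl{g}Y$ is the injection
$(X\oplus Y)/\ker[f,g]\to N$. Corelations correspond to the subspaces
$\{(x,y)\mid fx=gy\}$ of $X\oplus Y$, and we recover the pushout of \cite{BSZ17}
over a field. The same description of the comparison map holds in any abelian
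category.

\subsection{Cofinite Injections}
Let $\C$ be the category of countable sets, and let $\A=\M$ consist of the
injections whose image has finite complement. Pushing out an injection leaves
the size of this complement unchanged. If $X,Y\subseteq N$ are cofinite, then
$X\cap Y$ is cofinite in $X$ and in $Y$, and $X\cup Y$ is cofinite in $N$. Thus
Theorem~\ref{thm:main} applies. Here a corelation is an equivalence relation on
$X+Y$ together with one bit, which records whether the legs miss infinitely many
points of the apex.

This $\M$ is not the right class of any factorisation system. Such classes are
stable under pullback, whereas $\emptyset\to 1$ is in $\M$ and its pullback
$\emptyset\to\mathbb{N}$ is not.

\section{Concluding remarks}\label{sec:concl}

We have reduced the pushout theorem for (co)relations to one equivalence about
functors on cospans. The reduction also shows what each hypothesis is for.
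Stability under pushout makes corelations a category. That $\M$ consists of
monos in $\A$ gives one half of the equivalence, and that $\M$ contains the
comparison maps gives the other. A factorisation system remains useful for
choosing representatives of corelations, but their universal property is
independent of it.

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Say that a functor $\Psi\colon\Span{\A}\to\X$ \textbf{matches} a functor
$\Phi\colon\Cospan{\C}\to\X$ if
\[
\Psi(f_\circ)=\Phi(f_*) \quad\text{and}\quad \Psi(f^\circ)=\Phi(f^*)
\qquad\text{for all } f \text{ in } \A.
\]
Since $\Zig$ is generated by $\A$ and $\op{\A}$, matching pairs are exactly the
cocones on $\Cospan{\C}\leftarrow\Zig\to\Span{\A}$. At most one $\Psi$ matches a
given $\Phi$, because every span has the form $p^\circ\poi q_\circ$ and matching
forces
\begin{equation}\label{eq:forced}
\Psi(p^\circ\poi q_\circ)=\Phi(p^*\poi q_*).
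\end{equation}

\begin{lem}\label{lem:key}
A functor $\Phi\colon\Cospan{\C}\to\X$ factors through $\Gamma$ if and only if
some functor matches it.
\end{lem}
\begin{proof}
Suppose $\Psi$ matches $\Phi$. Each $m\in\M$ is a mono in $\A$, so the pullback
$m_\circ\poi m^\circ$ is the identity span. Hence
$\Phi(m_*\poi m^*)=\Psi(m_\circ\poi m^\circ)=\id$, which gives \eqref{eq:inv}.

Conversely, suppose \eqref{eq:inv} holds. Let $\Psi$ agree with $\Phi$ on
objects, and define it on spans by \eqref{eq:forced}. This is well defined, as
isomorphic spans have the same pushout. Taking $p$ or $q$ to be an identity
shows that $\Psi$ satisfies the matching equations and preserves identities.
Now take composable spans $\tl{p}\tr{q}$ and $\tl{r}\tr{s}$ in $\A$, and let
$\tl{u}\tr{v}$ be the pullback of $\tr{q}\tl{r}$. The comparison map of
$\tr{q}\tl{r}$ is in $\M$ and carries $u^*\poi v_*$ to $q_*\poi r^*$, so $\Phi$
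identifies these two cospans. The composite span has legs $u\poi p$ and
$v\poi s$, and $\Psi$ therefore sends it to
\[
\Phi(p^*\poi u^*\poi v_*\poi s_*)
=\Phi(p^*\poi q_*\poi r^*\poi s_*)
=\Psi(p^\circ\poi q_\circ)\poi\Psi(r^\circ\poi s_\circ). \qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By the lemma, some functor $\Pi$ matches $\Gamma$. Thus \eqref{eq:square}
commutes, and by \eqref{eq:forced} and \eqref{eq:calc} $\Pi$ sends a span to the
class of its pushout. Given any cocone $(\Phi,\Psi)$, the lemma yields a unique
$\theta$ with $\Gamma\poi\theta=\Phi$. Both $\Pi\poi\theta$ and $\Psi$ match
$\Phi$, so they are equal.
\end{proof}

\section{Proof of Proposition~\ref{prop:mon}}\label{app:mon}

Define $\oplus$ on cospans, and on spans in $\A$, leg by leg. The hypotheses on
pushout and pullback squares say that it preserves composition. For each
coherence isomorphism $i$ of $\C$, take $i_*$ as the corresponding one of
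$\Cospan{\C}$. The coherence axioms, and naturality with respect to the arrows
$f_*$, are inherited from $\C$. So is naturality with respect to the arrows
$f^*$, because $i_*=(i^{-1})^*$. These two kinds of arrow generate
$\Cospan{\C}$, which is thus symmetric monoidal. The same argument with
$i_\circ$ applies to $\Span{\A}$.

If $m$ carries $a$ to $b$ and $m'$ carries $a'$ to $b'$, then $m\oplus m'$
carries $a\oplus a'$ to $b\oplus b'$. As $\M$ contains the identities and is
closed under $\oplus$, the structure descends to $\Corel{\C}$ and makes $\Gamma$
strict symmetric monoidal. The same is true of $\Pi$, since
$\Pi(i_\circ)=\Gamma(i_*)$ and
\[
(p\oplus p')^*\poi(q\oplus q')_*=(p^*\poi q_*)\oplus(p'^*\poi q'_*).
\]

Finally, let $(\Phi,\Psi)$ be a cocone as in the statement, with mediating
functor $\theta$. Since $\Gamma$ is ioo and strict, the equation
$\Gamma\poi\theta=\Phi$ forces $\theta$ to have the structure maps of $\Phi$.
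Since $\Gamma$ is also surjective on arrows, every naturality or coherence
condition for $\theta$ is one for $\Phi$. Hence $\theta$ is symmetric monoidal
of the same kind as $\Phi$. The composite $\Pi\poi\theta$ has these same
structure maps, which by hypothesis are those of $\Psi$. \qed

\end{document}
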